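\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\diamond$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tQ}{\tilde Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
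{\LARGE\bf Graded gentle algebras are closed\\[1mm] under derived equivalence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of Schr\"oer and Zimmermann, the property of being gentle is a
derived invariant of finite-dimensional algebras. Gentle algebras with
arbitrary integer degrees on their arrows describe the partially wrapped
Fukaya categories of surfaces, and Barmeier, Schroll and Wang have conjectured
that this larger class is also closed under derived equivalence.

We prove this conjecture over algebraically closed fields of any
characteristic. There is no restriction on the grading, and the algebras need
be neither finite-dimensional nor homologically smooth. The proof realizes a
gentle algebra as a subalgebra of a product of matrix algebras which equals its
own orthogonal space, and uses the Euler derivation to carry this description
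across a derived equivalence. As an application, we obtain all graded algebras
in the derived equivalence class of a smooth or finite-dimensional graded
gentle algebra.
\medskip

\noindent
MSC-Classification: 16E35, 16E45, 16G20, 53D37
\end{abstract}

\section{Introduction}

The subject of this paper is the derived equivalence class of a gentle algebra.
To determine such a class one has to answer two questions: which gentle
algebras belong to it, and whether it contains any other algebras.

The first question asks for invariants. Bessenrodt and Holm~\cite{BH} obtained
combinatorial invariants from a normal form of the $q$-Cartan matrix, and
Avella-Alaminos and Geiss~\cite{AG} refined them. It was later understood that
the natural setting is that of \emph{graded} gentle algebras, viewed as
differential graded (dg) algebras with zero differential. Their perfect derived
categories are Fukaya categories of surfaces with line fields~\cite{HKK,LP,OPS}.
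The surface with its line field is a complete derived invariant. This was shown
in \cite{APS,O1} for ungraded gentle algebras, and in \cite{JSW,O2} for graded
ones which are homologically smooth or finite-dimensional.

For ungraded algebras the second question was answered by Schr\"oer and
Zimmermann~\cite{SZ}: there are no other algebras in the class. Their argument
rests on the absence of self-extensions of a tilting complex. Similarly, the
descriptions of silting objects by arcs in~\cite{APS,JSW}, which concern
non-positively graded endomorphism algebras, rest on the absence of extensions
of positive degree. For an arbitrary grading no such vanishing is available.
One only has a generator whose dg endomorphism algebra is \emph{formal}, that
is, quasi-isomorphic to its cohomology. Such a generator can have
self-extensions, and it can have band objects as direct summands.
Barmeier, Schroll and Wang conjectured that the class of graded gentle algebras
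is nevertheless closed under derived equivalence
\cite[Conjecture~8.12]{BSW}.

We work over an algebraically closed field~$K$. Gradings are by~$\Z$, and
gentle algebras are allowed to be infinite-dimensional. A derived equivalence
of graded algebras means an equivalence between their derived categories of dg
modules which is given by a dg bimodule~\cite{Ke}. Our main result is the
following.
\medskip

{\bf Theorem 1.} {\em Let $A$ be a graded gentle algebra, and let $B$ be any
graded algebra which is derived equivalent to~$A$. Then $B$ is graded Morita
equivalent to a graded gentle algebra. If $B$ is finite-dimensional and basic,
then it is isomorphic to a graded gentle algebra.}
\medskip

Together with the classification results quoted above, this determines the
entire derived equivalence class.
\medskip

{\bf Corollary 1.} {\em Let $A$ be a graded gentle algebra which is
homologically smooth or finite-dimensional. A graded algebra is derived
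equivalent to~$A$ if and only if it is graded Morita equivalent to a graded
gentle algebra whose graded marked surface is isomorphic to that of~$A$.}
\medskip

The restrictions on Cartan matrices found in~\cite{BH} then hold throughout the
class, although the Cartan matrix of the underlying ungraded algebra is not
itself a derived invariant of a graded algebra.
\medskip

{\bf Corollary 2.} {\em Let $B$ be a finite-dimensional algebra which, for some
grading, is derived equivalent to a graded gentle algebra. Then all invariant
factors of the ordinary Cartan matrix of $B$ are $0$, $1$ or $2$.}
\medskip

We outline the proof. A gentle algebra $A$ embeds into a product $\cE$ of
matrix algebras, and $A=A^\perp$ for a trace form on~$\cE$. For a perfect
complex with graded endomorphism algebra $B$, this gives a homomorphism from $B$
to another product of matrix algebras. Its kernel $N$ carries a nondegenerate
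pairing between degrees $n$ and $1-n$. For a formal generator, we compare this
pairing with the Euler derivation $b\mapsto |b|b$. After a suitable adjustment,
the comparison shows that the pairing factors through the multiplication
of~$B$, and this forces $N=0$. Then $B=B^\perp$, and the quiver of $B$ can be
read off from composition series.

Several of these ingredients have earlier sources. The embedding of a gentle
algebra into a hereditary one is used by Burban and Drozd~\cite{BuD}. The
equality $A=A^\perp$ is an elementary counterpart of the relative Calabi--Yau
structures on Fukaya categories of surfaces due to Brav and
Dyckerhoff~\cite{BrD}. Expressing formality through the Euler derivation is the
idea behind Seidel's formality criterion, see~\cite{AbS}. The autoequivalences
used in the adjustment are versions of those attached by Opper~\cite{O2} to
boundary components with a single stop. The companion conjecture of~\cite{BSW}
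on graded skewed-gentle algebras is not treated here.

Section~\ref{Sec-threads} contains the definitions and constructs the pairing.
Section~\ref{Sec-euler} studies the Euler derivation and carries out the
adjustment. Theorem~1 and its corollaries are proved in
Section~\ref{Sec-main}. An appendix goes through an example in which the
adjustment cannot be avoided.

\section{Gentle algebras, threads and traces}\label{Sec-threads}

Modules are right modules and paths are read from left to right. We write $D$
for the graded $K$-dual and $\cD(A)$ for the derived category of dg
$A$-modules. The groups $\Ext$ and $\HH$ are taken in the dg sense, so they are
indexed by total degree.
\medskip

\noindent{\bf Definition.} Let $Q$ be a finite quiver with an integer degree
$|a|$ for each arrow~$a$, and let $I$ be an ideal generated by paths of
length~2. The algebra $A=KQ/I$ is \emph{graded gentle} if the following hold.

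(i) At most two arrows start, and at most two arrows end, at each vertex.

(ii) For each arrow $a$, at most one path $ab$ of length~2 lies in $I$ and at
most one does not. The same holds for the paths~$ba$.
\medskip

Derived equivalences respect decompositions into blocks, so we always assume
that $Q$ is connected.

By (i) and (ii), each vertex can be split into two \emph{sides} $x$ and
$\bar x$, and each end of an arrow can be attached to a side, in the following
way. At most one arrow starts and at most one arrow ends at each side, and a
path $ab$ is nonzero in $A$ exactly when $a$ ends at the side where $b$ starts.
Let $\tQ$ be the resulting quiver on the set of sides. Its components are
linearly oriented quivers, possibly without arrows, and oriented cycles. We
call them the \emph{linear} and \emph{cyclic threads}. Then $A$ is the
subalgebra of $K\tQ$ spanned by the nontrivial paths and the idempotents
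$e_i=\varepsilon_x+\varepsilon_{\bar x}$, where $\varepsilon_x$ is the trivial
path at~$x$. Conversely, any pairing of the vertices of such a quiver $\tQ$
defines a graded gentle algebra.

For each thread $m$ let $L_m$ be its path algebra with all arrows inverted. If
$m$ is linear, $L_m$ is a graded matrix algebra over~$K$. If $m$ is cyclic, let
$t_m$ be the sum of the paths going once around~$m$. This element commutes with
all of $A$, and $L_m=A[t_m^{-1}]$ is a graded matrix algebra over
$K[t_m^{\pm1}]$. We put $\cE_m=L_m$, except that for $|t_m|=0$ we extend the
coefficients to $K((t_m^{-1}))$. Thus $\cE_m$ is a matrix algebra over a
coefficient ring
$$F_m=K,\quad K[t_m^{\pm1}]\quad\mbox{or}\quad K((t_m^{-1})),$$
in which every nonzero homogeneous element is invertible. Let
$\cE=\prod_m\cE_m$. A homogeneous element of $\cE$ is a linear combination of
finitely many paths and arbitrarily many inverses of paths, all of the same
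degree.

Choose signs $\omega(x)=\pm1$ with $\omega(\bar x)=-\omega(x)$. A path or
inverse path from $x$ to $y$ is called \emph{even} if $\omega(x)=\omega(y)$, and
\emph{odd} otherwise. This \emph{parity} is a $\Z/2$-grading of $A$ and $\cE$,
independent of the degree. We write $\sg(z)=1$ for even $z$ and $\sg(z)=-1$ for
odd~$z$. Define
$$\tau:\cE\to K,\qquad
\tau(z)=\sum_x\omega(x)\cdot(\mbox{coefficient of $\varepsilon_x$ in $z$}).$$
Evaluating on a path and its inverse shows that
\begin{equation}\label{trace}
\tau(zz')=\sg(z)\,\tau(z'z).
\end{equation}

\begin{lemma}\label{exact}
The map $z\mapsto\tau(z\,\cdot\,)$ gives an exact sequence
$0\to A\to\cE\to DA\to 0$.
\end{lemma}

\proof
For a nontrivial path $p$, the scalar $\tau(zp)$ is, up to sign, the coefficient
of $p^{-1}$ in~$z$. Up to sign, $\tau(ze_i)$ is the difference of the
coefficients of $\varepsilon_x$ and $\varepsilon_{\bar x}$, where $x,\bar x$ are
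the sides of~$i$. In each degree these scalars can be prescribed freely, and
they all vanish exactly when $z\in A$.
\qed

\begin{remark}{\rm
Let $A$ be finite-dimensional, and let $C_A(q)$ be the matrix of graded
dimensions of the spaces $e_iAe_j$. The lemma lifts the identity
$$C_A(q)+C_A(q^{-1})^T=M(q^{-1})^TM(q),$$
where the rows of $M(q)$ are the graded dimension vectors of the simple
$\cE$-modules. For $q=1$ this reflects the fact that the trivial extension of
$A$ is a Brauer graph algebra~\cite{Sch}.}
\end{remark}

A \emph{twisted complex} is a dg module $P$ which, as a graded module, is a
finite sum of shifts of modules $e_iA$, and whose differential $\delta$ is a
strictly triangular matrix. It is \emph{oriented} if its generators are given
parities such that $\delta$ is odd.

\begin{lemma}\label{orient}
For every perfect dg $A$-module $M$ there is a nonzero finite-dimensional graded
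vector space $U$ such that $U\otimes M$ is isomorphic in $\cD(A)$ to an oriented
twisted complex.
\end{lemma}

\proof
Some direct sum $M\oplus M'$ is isomorphic to a twisted complex. The cone of
its idempotent endomorphism with image $M'$ is $M\oplus M[1]$. So we may assume
that $M$ is a twisted complex.

Suppose first that $Q$ has no oriented cycle with full zero relations, so that
$A$ is homologically smooth. The twisted complexes then form the Fukaya category
of a graded marked surface~\cite{LP}. By \cite[Theorem~4.3]{HKK}, each of them
is isomorphic to a direct sum of complexes attached to curves with local
systems, that is, of string and band complexes (see also \cite{BM,OPS}). We only
need the shape of such a complex. Its terms are multiples of shifts of modules
$e_{i_j}A$, arranged along a line or a circle. The differential has one
component between each term and the next, in one of the two directions. This
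component is a scalar matrix times a path of $\tQ$, where a trivial path
$\varepsilon_x$ stands for the corresponding~$e_i$. The two paths meeting at a
term use opposite sides of its vertex.

Walk along the line or circle, and suppose that the $j$th term is entered at the
side $x_j$ and left at~$\bar x_j$. Give its generators the sign $\omega(x_j)$.
The path joining $\bar x_j$ and $x_{j+1}$ has sign
$-\omega(x_j)\omega(x_{j+1})$, so the differential is odd.

In general, choose an arrow in each cycle with full zero relations and subdivide
it by a new vertex without relation. This gives a homologically smooth graded
gentle algebra $A'$ with $A=eA'e$, and we extend $\omega$ to~$A'$. By the first
case, $M\otimes_AeA'$ is isomorphic to an oriented twisted complex~$T$. Hence
$M\cong Te$ is a dg $A$-module with a parity grading and an odd differential. It
is compact in the derived category of such modules, because morphism spaces
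there are direct summands of those in~$\cD(A)$. So it is a direct summand of an
oriented twisted complex, and the cone construction above finishes the proof.
\qed

Let $(P,\delta)$ be an oriented twisted complex. (Triangularity of $\delta$ will
not be used in the rest of this section.) Consider the dg algebras
$$\cB=\End_A(P)\ \subseteq\ \cC=\prod_m\cC_m,\qquad
\cC_m=\End_{\cE_m}(P\otimes_A\cE_m),$$
with differential $d=[\delta,-]$, the commutator being graded by degree. Their
elements are matrices indexed by the generators $g$ of~$P$. We put
$\tau(z)=\sum_g\sg(g)\tau(z_{gg})$. Then (\ref{trace}) holds in~$\cC$. Since
$\delta$ is odd, we have $\tau(dz)=\tau(\delta z+z\delta)=0$ for $|z|=-1$, and so
$\tau d=0$. Applying Lemma~\ref{exact} to each matrix entry, we get an exact
sequence of complexes
\begin{equation}\label{seq}
0\longrightarrow\cB\longrightarrow\cC\longrightarrow D\cB\longrightarrow0 .
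\end{equation}
We write
$$B=H^*(\cB),\qquad S=H^*(\cC),\qquad N=\ker(B\to S).$$
For cocycles $\xi,\eta\in\cB$ with classes in $N$, choose $u\in\cC$ with
$\xi=du$ and put
$$\langle\xi,\eta\rangle=\tau(u\eta).$$

\begin{lemma}\label{pairing}
This is a well-defined pairing on $N$, which vanishes unless $|\xi|+|\eta|=1$.
It is nondegenerate. Every homogeneous linear form on $N$ can be written as
$\langle\xi,-\rangle$, and also as $\langle-,\eta\rangle$.
\end{lemma}

\proof
Write $\eta=dw$ with $w\in\cC$. If $u$ is changed by a cocycle, then $u\eta$
changes by a boundary. If $\xi$ or $\eta$ is changed by a boundary of $\cB$, then
$u\eta$ changes by a boundary plus an element of~$\cB$. Since $\tau$ vanishes on
both, the pairing is well defined.

A homogeneous linear form on $N$ extends to $B$, so it comes from a cocycle
of~$D\cB$. By (\ref{seq}), this cocycle is $\tau(u\,\cdot\,)$ for some
$u\in\cC$ with $du\in\cB$. So the form is $\langle du,-\rangle$. For elements of
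fixed degree and parity we have $\tau(u\,dw)=\pm\tau(du\,w)=\pm\tau(w\,du)$, that
is, $\langle\xi,\eta\rangle=\pm\langle\eta,\xi\rangle$. This gives the second
expression for linear forms. Nondegeneracy on both sides follows.
\qed

\section{The Euler derivation and the thread modules}\label{Sec-euler}

Let $B$ be a graded algebra, $\Delta$ a derivation of $B$ of degree~0, and $M$ a
semi-free dg $B$-module. Using a basis, choose a linear map $\nabla:M\to M$ of
degree~0 with $\nabla(vb)=\nabla(v)b+v\Delta(b)$. The commutator
$\nabla d-d\nabla$ is $B$-linear, and its class
$$\ob_\Delta(M)\in\Ext^1_B(M,M)$$
vanishes if and only if $\nabla$ can be chosen to commute with~$d$. Up to sign,
this is the class of the first-order deformation of $M$ obtained by twisting the
action with $1+\epsilon\Delta$. It is defined for every object of $\cD(B)$ and
is linear in~$\Delta$.

We use two instances. For the \emph{Euler derivation} $\eu(b)=|b|b$, we call $M$
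\emph{Eulerian} if $\ob_{\eu}(M)=0$. For a dg module $M$ over $B[\lambda]$, with
$|\lambda|=0$, we have the Kodaira--Spencer class
$\kappa(M)=\ob_{\partial_\lambda}(M)$. We call $M$ a \emph{pencil} if it is
perfect over $B[\lambda]$ and over $K[\lambda]$, and if
$\Ext^*_{B[\lambda]}(M,M)$ is a free $K[\lambda]$-module with basis
${\rm id},\kappa(M)$. Derived equivalences, extended $K[\lambda]$-linearly, take
pencils to pencils.

\begin{lemma}\label{fixed}
{\rm (a)} Every pencil $M$ has an Eulerian fibre $M_\mu$ with $\mu\in K$.

{\rm (b)} Let $M$ be a compact generator of $\cD(B)$ with finite-dimensional
cohomology and $\Ext^*_B(M,M)\cong K\oplus K[-1]$. Then $M$ is Eulerian.
\end{lemma}

\proof
We take $M$ semi-free. Let $M^t$ denote $M[t^{\pm1}]$ with the twisted action
$v*b=t^{|b|}vb$, where $t$ has degree~0.

(a) Write $\ob_{\eu}(M)=c(\lambda)\kappa(M)$ with $c\in K[\lambda]$. If
$c(\mu)=0$, then $M_\mu$ is Eulerian. So we have to rule out that $c$ is a
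nonzero constant.

In that case there is a map $\nabla$ for the derivation $\eu-c\partial_\lambda$
which commutes with~$d$. The operator $t\partial_t-\nabla$ on $M^t$ commutes with
$d$ and with the twisted action of~$B$. Over $\cO=K[t^{\pm1},\lambda]$ it
satisfies the Leibniz rule for the derivation
$\vartheta=t\partial_t+c\partial_\lambda$. It therefore acts in the same way on
$$C=\Hom_B(M_0,M^t),$$
which is a perfect complex of $\cO$-modules. Consequently the annihilator
$\mathfrak a\subseteq\cO$ of $H^*(C)$ is stable under~$\vartheta$. The operator
$\vartheta$ is locally finite, with semisimple part $t\partial_t$ and nilpotent
part $c\partial_\lambda$. Hence $\mathfrak a$ is stable under
$\partial_\lambda$.

The fibre of $C$ at $(t,\lambda)=(1,0)$ has cohomology $K\oplus K[-1]$. After
localizing at this point, $C$ is therefore quasi-isomorphic to a two-term
complex given by one function $f$ with $f(1,0)=0$. The value
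$\partial_\lambda f(1,0)$ is the obstruction to extending the identity of $M_0$
to first order in~$\lambda$. It is nonzero because $\kappa(M)$ does not vanish
at $\lambda=0$. So the localization $(f)$ of $\mathfrak a$ is not stable under
$\partial_\lambda$, a contradiction.

(b) In the same way, near $t=1$ the complex $\Hom_B(M,M^t)$ is given by one
function $f(t)$, and $f'(1)$ vanishes exactly when $\ob_{\eu}(M)$ does. Since
$M$ is a generator, no fibre of this complex is acyclic. Hence $f=0$.
\qed

We return to the gentle algebra~$A$. Let $m$ be a linear thread with first
side~$x$ and last side~$y$. Let $p$ be the path from $x$ to~$y$, which may be
trivial. The \emph{thread module} is $V_m=\varepsilon_xK\tQ$. It has one basis
vector $v_z$ for each side $z$ of~$m$, and it is the simple $\cE_m$-module.

Put $x_0=x$. As long as an arrow starts at $\bar x_{j-1}$, call it $a_j$ and
call its end~$x_j$. Each $x_j$ determines $x_{j-1}$, and no arrow ends at~$x_0$.
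So the $x_j$ are distinct, and the process stops after $r\ge0$ steps. If
$r\geq1$, then $a_1\cdots a_r$ is a maximal path with full zero relations. We
call $m$ \emph{exceptional} if
$$\bar x_r=y\qquad\mbox{and}\qquad |p|=|a_1|+\cdots+|a_r|-r+1 .$$

\begin{lemma}\label{ext}
The module $V_m$ is perfect. If $m$ is exceptional, then
$\Ext^*_A(V_m,V_m)\cong K\oplus K[-1]$. Otherwise $\Ext^1_A(V_m,V_m)=0$.
\end{lemma}

\proof
Let $i_j$ be the vertex of the side~$x_j$. The kernel of
$e_{i_j}A\to\varepsilon_{x_j}K\tQ$ is $a_{j+1}A$ for $j<r$, and this is a shift
of $\varepsilon_{x_{j+1}}K\tQ$. For $j=r$ the kernel is zero. We get a finite
projective resolution of $V_m$, and $\Ext^*_A(V_m,V_m)$ is the cohomology of
$$V_me_{i_0}\stackrel{a_1}{\longrightarrow}V_me_{i_1}
\stackrel{a_2}{\longrightarrow}\cdots
\stackrel{a_r}{\longrightarrow}V_me_{i_r}.$$
The $j$th term has as basis those of $v_{x_j},v_{\bar x_j}$ whose sides lie
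in~$m$. The arrow $a_{j+1}$ kills $v_{x_j}$ and sends $v_{\bar x_j}$ to
$v_{x_{j+1}}$. So the only classes are $v_{x_0}$, which is the identity, and
$v_{\bar x_r}$ if $\bar x_r$ lies in~$m$. In the latter case $\bar x_r=y$, and the
class has total degree $r+|p|-\sum_j|a_j|$.
\qed

\begin{lemma}\label{pencil}
Let $m$ be exceptional.

{\rm (a)} If $r\ge1$, there are derived autoequivalences $\Phi_\mu$, $\mu\in K$,
such that the modules $\Phi_\mu V_m$ are the fibres of a pencil, and
$\Phi_\mu V_{m'}\cong V_{m'}$ for all linear threads $m'\ne m$.

{\rm (b)} If $r=0$, then $V_m=e_iA$ for some $i$, and $p$ is a cycle at $i$ of
degree~$1$. Let $V_m(\mu)$ be $e_iA$ with left multiplication by $\mu p$ as
differential. If $p$ is not an arrow, the modules $V_m(\mu)$ are the fibres of a
pencil.
\end{lemma}

\proof
(a) We use the Koszul resolution $\rho:\tilde A\to A$ of the quadratic monomial
algebra~$A$. It is the dg path algebra with one generator $[b_1\cdots b_n]$, of
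degree $\sum|b_j|-n+1$, for each nontrivial path all of whose subpaths of
length~2 lie in~$I$. Its differential is
$$d[b_1\cdots b_n]=\sum_{j=1}^{n-1}\pm[b_1\cdots b_j][b_{j+1}\cdots b_n].$$
By maximality, the generator $\gamma=[a_1\cdots a_r]$ does not occur in the
differential of any generator. Hence there is a dg endomorphism $\phi_\lambda$
of $\tilde A[\lambda]$ which sends $\gamma$ to $\gamma+\lambda p$ and fixes the
other generators. A trivial path $p$ is read here as~$e_{i_0}$.

If $p$ does not involve $\gamma$, then
$\phi_\lambda\phi_\mu=\phi_{\lambda+\mu}$. Otherwise $r=1$, and $a_1$ is a proper
subpath of $p$, since the two start at different sides. As $p$ is annihilated by
all arrows, the same formula then holds for the induced maps on~$A$. In either
case $\phi_\lambda$ is a quasi-isomorphism. Let $\Phi_\lambda$ be restriction
along it, and put $M=\Phi_\lambda(V_m[\lambda])$.

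By Lemma~\ref{ext}, $M$ is a pencil provided $\kappa(M)$ vanishes nowhere. By the
formula for $\phi_\lambda\phi_\mu$ it suffices to check this at $\lambda=0$.
There $\kappa(M)$ is, up to sign, the class in $\HH^1(\tilde A,\cE_m)$ of the
derivation which sends $\gamma$ to $p$ and the other generators to zero. Any
coboundary sends $\gamma$ into $a_1\cE_m+\cE_ma_r$. But
$\varepsilon_xa_1=0=a_r\varepsilon_y$ and $\varepsilon_xp\,\varepsilon_y\ne0$. So
the class is nonzero.

If $p$ is nontrivial, it acts as zero on $V_{m'}$, and so
$\Phi_\mu V_{m'}=V_{m'}$. If $p$ is trivial, the same holds unless $m'$
contains~$\bar x$. In that case $a_r$ ends at~$\bar x$, and $r\ge2$, since
otherwise $m'$ would be a loop. The two maps $\rho\phi_\mu$ and $\rho$ from
$\tilde A$ to $\cE_{m'}$ agree on all generators except $\gamma$, where they
differ by $\mu\varepsilon_{\bar x}=\mu a_r^{-1}a_r$. They are homotopic: take the
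$(\rho\phi_\mu,\rho)$-derivation of degree $-1$ which sends
$[a_1\cdots a_{r-1}]$ to $\pm\mu a_r^{-1}$ and all other generators to zero.
Hence $\Phi_\mu V_{m'}\cong V_{m'}$.

(b) The first assertion follows from $y=\bar x$. Write $p=bw$, with an arrow
$b:i\to j$ and a nontrivial path~$w$; then $wb=0$. Consider the twisted complex
over $A[\lambda]$ with generators $g',g,g''$ at the vertices $j,i,j$ and
$$dg'=g''+\lambda gb,\qquad dg=-g''w,\qquad dg''=0.$$
The submodule generated by $g'$ and $dg'$ is contractible and is a graded direct
summand. The quotient is $M=(e_iA[\lambda],\lambda p)$. So $M$ is homotopy
equivalent to a twisted complex, and $\Ext^*(M,M)$ is computed by
$e_iAe_i[\lambda]$. This complex has basis $e_i,p$ and zero differential, and
$\kappa(M)=p$.
\qed

For every linear thread we also write $V_m(0)=V_m$.

\begin{prop}\label{adjust}
Let $B$ be a graded algebra derived equivalent to~$A$. Then there are a derived
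equivalence $G:\cD(A)\to\cD(B)$ and scalars $\mu_m$ such that, for each linear
thread $m$, the module $G(V_m(\mu_m))$ is nonzero and Eulerian. Here $\mu_m=0$
unless $m$ is exceptional with $r=0$.
\end{prop}

\proof
Start with any derived equivalence~$G$. For threads which are not exceptional
there is nothing to do, by Lemma~\ref{ext}.

We treat the exceptional threads with $r\ge1$ one after another. For such a
thread $m$, Lemmas~\ref{fixed}(a) and~\ref{pencil}(a) give a scalar $\mu$ such
that $G\Phi_\mu V_m$ is Eulerian. Replace $G$ by $G\Phi_\mu$. This does not change
the images of the other thread modules.

Finally let $m$ be exceptional with $r=0$. If $p$ is not an arrow, we obtain
$\mu_m$ from Lemmas~\ref{fixed}(a) and~\ref{pencil}(b). The module $V_m(\mu_m)$ is
not acyclic, as it has dimension at least~3 and a differential of rank at
most~1. If $p$ is an arrow, then $A=K[p]/(p^2)=V_m$, and we can take $\mu_m=0$ by
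Lemma~\ref{fixed}(b).
\qed

\section{Algebras derived equivalent to graded gentle algebras}\label{Sec-main}

Throughout this section $B$, $G$ and the $\mu_m$ are as in
Proposition~\ref{adjust}, and $P=G^{-1}(B)$. Replacing $P$ by $U\otimes P$, for a
nonzero finite-dimensional graded space $U$, replaces $B$ by the graded Morita
equivalent algebra $\End_K(U)\otimes B$. Eulerian modules stay Eulerian: one adds
the degree operator of $DU$ to~$\nabla$. By Lemma~\ref{orient} we may therefore
assume that $P$ is an oriented twisted complex $(P,\delta)$. Then
$\cB=\End_A(P)$ is quasi-isomorphic to~$B$.

We build the scalars $\mu_m$ into the algebra $\cC$ of
Section~\ref{Sec-threads} by putting
$$\cC_m=\End_K\bigl(P\otimes_ADV_m(\mu_m)\bigr)\qquad(m\mbox{ linear}).$$
For $\mu_m=0$ this is the earlier definition. For $\mu_m\ne0$ it adds to $\delta$
a multiple of the diagonal matrix with entry $(-1)^{|g|}p$ at each generator $g$
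belonging to the vertex of~$p$. This matrix is odd of degree~1. It lies in the
graded centre of $\cB$ and has square zero, because $p$ is annihilated by all
arrows. So the new $\delta$ is again odd with square zero, and it induces the
same differential on~$\cB$. Hence (\ref{seq}) and Lemma~\ref{pairing} remain
valid. Since $P$ is a generator, $H^*(\cC_m)\ne0$ for every thread~$m$.

Choose a semi-free dg algebra $R$ with a parity grading and an odd differential,
together with a parity-preserving quasi-isomorphism $\pi:R\to\cB$. We regard
$\cC$ as an $R$-bimodule via~$\pi$. A derivation of degree~0 is called
\emph{closed} if it commutes with the differential.

\begin{lemma}\label{derivation}
There are closed derivations $E$ of $R$ and $\Delta$ of $\cC$, both of degree~$0$,
and a derivation $h:R\to\cC$ of degree~$-1$, such that $E$ induces $\eu$ on
$H^*(R)=B$ and
\begin{equation}\label{homotopy}
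\pi E=\Delta\pi+dh+hd,\qquad \tau\Delta=0.
\end{equation}
\end{lemma}

\proof
The equivalence $G$ gives a quasi-isomorphism $\varphi:R\to B$ under which $G$
becomes $\Hom_A(P,-)$. The induced map $\Der(R,R)\to\Der(R,B)$ is a surjective
quasi-isomorphism, so there is a closed derivation $E$ with
$\varphi E=\eu\varphi$.

As $R$ is semi-free, $\HH^*(R,\cC_m)$ is computed by the shifted cone of the map
$\cC_m\to\Der(R,\cC_m)$ which forms inner derivations. Thus a closed derivation
$R\to\cC_m$ of degree~0 defines a class in $\HH^1(R,\cC_m)$ whose image in
$H^1(\cC_m)$ is zero. The class itself vanishes if and only if the derivation
has the form $[\theta,\pi(-)]+dh+hd$ with a cocycle $\theta\in\cC_m^0$. We
examine the class of $\pi E$ for each thread.

Let $m$ be linear. Then $\HH^1(R,\cC_m)$ is the first self-extension group of
$G(V_m(\mu_m))$. Since $\varphi E=\eu\varphi$, the class of $\pi E$ is, up to
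sign, $\ob_{\eu}$ of this module, which is zero. We take $\Delta=[\theta,-]$
on~$\cC_m$.

Let $m$ be cyclic, and write $t=t_m$. The map $A\to L_m=A[t^{-1}]$ is a flat
epimorphism, so restriction $\cD(L_m)\to\cD(A)$ is fully faithful. Hence
$\HH^*(A,\cE_m)\cong\HH^*(L_m,\cE_m)$. By Morita invariance,
$$\HH^*(R,\cC_m)\cong\HH^*(K[t^{\pm1}],F_m),$$
and the right hand side is computed by the two-term complex
$F_m\to\Der(K[t^{\pm1}],F_m)$. So $\HH^1$ is spanned by the classes of the
derivations $f\,t\partial_t$ with $f\in F_m^0$, and by the classes of those
$z\in F_m^1$ which commute with $t$ in the graded sense. We distinguish two cases.

Suppose $|t|\ne0$. Choosing a basis adapted to the differential, we can write
$\cC_m=\End_K(W)\otimes F_m$, where $W$ is a finite complex of vector spaces with
$H^*(W)\ne0$. The class of $f\,t\partial_t$ is represented by the derivation
$(1\otimes f\,t\partial_t)\pi$. The class of $z\ne0$ has the nonzero image
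$1\otimes z$ in $H^1(\cC_m)$, so it does not contribute to the class of $\pi E$.
We can therefore take $\Delta=1\otimes f\,t\partial_t+[\theta,-]$ on~$\cC_m$.

Suppose $|t|=0$. Then $F_m^1=0$, so the class of $\pi E$ corresponds to some
$f\,t\partial_t$. This class records, as an element of $F_m$, the value of the
derivation on the central element $t$, which acts on $P$ as
$t\cdot{\rm id}_P$. That is, on cohomology $\pi E$ sends $t\cdot{\rm id}_P$ to
$ft\in H^0(\cC_m)$. But $t\cdot{\rm id}_P$ has degree~0 and is killed by~$\eu$.
So $f=0$, and we take $\Delta=[\theta,-]$ on~$\cC_m$.

This proves the first equation in (\ref{homotopy}). It remains true when $E$ and
$\Delta$ are replaced by their even components and $h$ by its odd component. The
new $E$ still induces~$\eu$.

It remains to check that now $\tau\Delta=0$. It suffices to do so on the even
part of $\cC_m^0$, because $\tau$ vanishes on all other components. On this
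subalgebra $\tau$ is a trace, by (\ref{trace}), so it is enough to see that
$\Delta$ is inner there. If $m$ is cyclic with $|t|\neq0$, the subalgebra is a
finite product of matrix algebras over $K$, and all its derivations are inner.
In the other cases $\Delta$ is inner by construction.
\qed

\begin{prop}\label{injective}
The homomorphism $B\to S$ is injective, and
$$B=\{z\in S\mid \tau(zB)=0\}.$$
\end{prop}

\proof
The form $\tau$ vanishes on $\cB$ and on the images of $\Delta$ and~$d$. So
(\ref{homotopy}) gives $\tau hd=0$, and $\tau h$ induces a linear form
$\alpha:B^1\to K$.

Let $\xi,\eta\in R$ be cocycles with classes in $N$ and $|\xi|+|\eta|=1$. Write
$\pi\xi=du$. By (\ref{homotopy}),
$$\pi E\xi=d(\Delta u+h\xi),\qquad \pi E\eta=\Delta\pi\eta+dh\eta.$$
Applying $\tau$ to $d(u\cdot h\eta)$ shows that
$\tau(u\cdot dh\eta)=(-1)^{|\xi|}\tau(\pi\xi\cdot h\eta)$. Therefore
\begin{eqnarray*}
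\langle E\xi,\eta\rangle+\langle\xi,E\eta\rangle
&=&\tau\bigl(\Delta u\cdot\pi\eta+u\cdot\Delta\pi\eta\bigr)
+\tau\bigl(h\xi\cdot\pi\eta+(-1)^{|\xi|}\pi\xi\cdot h\eta\bigr)\\
&=&\tau\Delta(u\cdot\pi\eta)+\tau h(\xi\eta)\ =\ \alpha(\xi\eta).
\end{eqnarray*}
The left hand side equals $(|\xi|+|\eta|)\langle\xi,\eta\rangle$. Hence
$$\langle\xi,\eta\rangle=\alpha(\xi\eta)\qquad\mbox{for all }\xi,\eta\in N.$$

By Lemma~\ref{pairing} there is $f\in N^0$ with $\alpha(f\eta)=\alpha(\eta)$ for
all $\eta\in N$. For $\xi,\eta\in N$ we get
$\langle f\xi-\xi,\eta\rangle=\alpha(f\xi\eta)-\alpha(\xi\eta)=0$. So $f$ is a
left identity of~$N$. In the same way $N$ has a right identity. Thus the ideal
$N$ is generated by a central idempotent of $B$ of degree~0.

Since $Q$ is connected, the category $\cD(B)\simeq\cD(A)$ is not a product of two
nonzero triangulated categories. So $N=0$ or $N=B$, and the second case is
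excluded by $S\ne0$. The last assertion is the exactness of $B\to S\to DB$, which
follows from~(\ref{seq}).
\qed

\begin{theorem}\label{main}
The algebra $B$ contains an idempotent $e$ of degree~$0$ such that $BeB=B$ and
$eBe$ is a graded gentle algebra.
\end{theorem}

\proof
We first describe~$S$. Choose a side $x$ in each thread~$m$, and let $W_m$ be the
cohomology of $P\otimes_A\cE_m\varepsilon_x$ with respect to the
modified~$\delta$. It is a graded free $F_m$-module of finite rank, and
$S=\prod_m\End_{F_m}(W_m)$. Let $s\in S$ act on $W_m$ by
$w\mapsto\omega(x)\sg(w)w$. Then $s^2=1$ and $sBs=B$. The supertrace of a chain
map can be computed on cohomology, so
$$\tau(z)=\sum_m\bigl(\mbox{constant term of }\tr(sz\,|\,W_m)\bigr)
\qquad(z\in S).$$

For linear $m$, put $\Lambda_m=W_m$ and $t_m=0$. For cyclic $m$, let $\Lambda_m$
be the image of $H^*(P\otimes_AK\tQ\varepsilon_x)$ in~$W_m$. This is a finitely
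generated torsion-free graded $K[t_m]$-module. As $F_m$ is flat over $K[t_m]$, a
homogeneous basis of $\Lambda_m$ is an $F_m$-basis of~$W_m$. Each $\Lambda_m$ is
stable under $B$ and~$s$.

In each finite-dimensional space $\Lambda_m/t_m\Lambda_m$, choose a maximal flag
of graded subspaces stable under $B$ and~$s$. Let $Y_1,\ldots,Y_n$ be the
subquotients of all these flags. Let $\mathfrak p\subseteq S$ consist of the
elements which preserve all the $\Lambda_m$ and all the flags, and let
$\mathfrak n$ be the ideal of $\mathfrak p$ acting as zero on every~$Y_j$.
Choosing homogeneous bases of $s$-eigenvectors adapted to the flags, we get
$$\mathfrak p=\mathfrak l\oplus\mathfrak n,\qquad
s\in\mathfrak l=\prod_{j=1}^n\End_K(Y_j),$$
where $\mathfrak l$ consists of the block diagonal matrices with entries in~$K$.

We have $B\subseteq\mathfrak p$ and $\tau(\mathfrak n)=0$, so
$\tau(\mathfrak nB)=0$. By Proposition~\ref{injective},
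$\mathfrak n\subseteq B$. Hence $B=B_0\oplus\mathfrak n$ with
$B_0=B\cap\mathfrak l$. By the same proposition, $B_0$ is its own orthogonal
space in $\mathfrak l$. The form $\tau(zz')$ is nondegenerate on $\mathfrak l$,
and so
\begin{equation}\label{half}
\dim\mathfrak l=2\dim B_0.
\end{equation}
The socle of the $B_0$-module $Y_j$ is graded and stable under~$s$, so $Y_j$ is
semisimple. As $\bigoplus_jY_j$ is faithful, $B_0$ is a product of graded matrix
algebras over~$K$.

We claim that conjugation by $s$ fixes each factor of~$B_0$. Let $f$ be the
identity of a factor, put $f'=sfs$, and let $P_f$, $P_{f'}$ be the corresponding
direct summands of $P$ in~$\cD(A)$. Let $\sigma$ be the automorphism
$a\mapsto(-1)^{|a|}\sg(a)a$ of~$A$. For an oriented twisted complex $T$, the same
formula defines an isomorphism from $T$ to its twist~$T^\sigma$. For $T=P$, this
isomorphism induces conjugation by $s$ on~$B^0$. Hence
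$P_f^\sigma\cong P_{f'}$. By Lemma~\ref{orient}, some $U\otimes P_f$ with $U\ne0$
is isomorphic to an oriented twisted complex, so
$U\otimes P_f\cong U\otimes P_{f'}$. Applying $\Ext^*_A(P,-)$ and reducing modulo
$\mathfrak n$, we get $U\otimes fB_0\cong U\otimes f'B_0$. Thus $f=f'$, as
claimed.

It follows that $s$ acts on $B_0$ as conjugation by a unit $u\in B_0$ of
degree~0. Then $u^{-1}s$ is an endomorphism of the graded $B_0$-module~$Y_j$. A
simple graded submodule of one of its eigenspaces is stable under~$s$. So each
$Y_j$ is a simple $B_0$-module.

Every simple $B_0$-module occurs among the~$Y_j$, up to shift. If one occurred
only once, then $\tau$ would be nonzero on the corresponding factor of~$B_0$,
whereas $\tau(B)=0$. So each occurs at least twice, and by (\ref{half}) exactly
twice. Thus $B_0$ is obtained from $\mathfrak l$ by identifying its factors in
pairs.

Let $e$ be a sum of primitive idempotents of degree~0, one from each factor
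of~$B_0$. Then $BeB=B$, and $e$ has rank one on each~$Y_j$. For a linear
thread~$m$, the corresponding factor of $e\mathfrak pe$ is the algebra of all
triangular matrices over~$K$. This is the path algebra of a graded linearly
oriented quiver. For a cyclic thread it is the algebra of all matrices over
$K[t_m]$ which are triangular modulo~$t_m$. This is the path algebra of a graded
oriented cycle. The vertices of these quivers correspond to the~$Y_j$. The
subalgebra $eBe$ is spanned by the nontrivial paths and the sums of paired
trivial paths. As noted in Section~\ref{Sec-threads}, such an algebra is graded
gentle.
\qed

\noindent{\bf Proof of Theorem 1.}
The first assertion follows from Theorem~\ref{main} and the reduction at the
beginning of this section. Two finite-dimensional basic graded algebras which
are graded Morita equivalent differ only by shifts of their indecomposable
projective modules. For a gentle algebra such shifts merely change the degrees
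of the arrows. This gives the second assertion.
\qed

\noindent{\bf Proof of the corollaries.}
Graded Morita equivalences are derived equivalences, and derived equivalences
preserve homological smoothness and finite-dimensionality. Two graded gentle
algebras with one of these properties are derived equivalent if and only if
their graded marked surfaces are isomorphic \cite{LP,JSW,O2}. Corollary~1 now
follows from Theorem~1.

In Corollary~2, the underlying algebra of $B$ is Morita equivalent to a
finite-dimensional gentle algebra. By \cite[Theorem~1]{BH}, the $q$-Cartan matrix
of the latter, for the grading by path length, is unimodularly equivalent to a
diagonal matrix with entries $1$ and $1-(-q)^k$. Now put $q=1$.
\qed

\begin{remark}{\rm
Self-orthogonality alone does not give the pairing of the $Y_j$. In
characteristic different from~2, the diagonal subalgebra $K\times K$ of $M_2(K)$
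equals its orthogonal space for the form $\tr(szz')$, where $s$ exchanges the two
basis vectors. This is the local shape of a special vertex of a skewed-gentle
algebra. In the proof of Theorem~\ref{main} it is Lemma~\ref{orient} which rules
out such vertices.}
\end{remark}

\section{Appendix: a formal generator with a band summand}

We illustrate the role of Section~\ref{Sec-euler}. Let $A$ be the Kronecker
algebra, with arrows $a,b:1\to2$ of degree~0. There are two threads, $a$ and~$b$,
and both are exceptional with $r=1$. For $\mu\in K$ let $X_\mu$ be the cone of
$b-\mu a:e_2A\to e_1A$. This is a string complex for $\mu=0$ and a band complex
otherwise.

The object $P_\mu=e_2A\oplus X_\mu$ is a generator. Its graded endomorphism
algebra $B$ has dimension~5. It is generated by a map $u:e_2A\to X_\mu$ of
degree~0 and a map $w:X_\mu\to e_2A$ of degree~1, with $w\circ u=0$ and
$u\circ w\ne0$. For $\mu=0$, give $a$ weight~$0$ and $b$ weight~$-1$. The induced
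weight on $B$ equals the degree. The higher products of a minimal
$A_\infty$-model preserve the weight and lower the degree, so they vanish. Hence
$P_0$ is formal. The automorphisms $b\mapsto b-\mu a$ show that every $P_\mu$ is
formal.

For $\mu\ne0$, the element $b-\mu a$ becomes invertible on both threads, so
$X_\mu\otimes_A\cE$ is acyclic. Then $S=K\times K$, and $N$ is the
four-dimensional ideal generated by the identity of~$X_\mu$. So formality alone
does not force $N=0$. An autoequivalence from Lemma~\ref{pencil}(a) moves $P_\mu$
to~$P_0$. Now the spaces $W_m$ have dimensions 3 and~1, and
$\dim S=10=2\dim B$. The resulting gentle presentation of $B$ has one thread
of length~2, formed by $w$ and~$u$, and one trivial thread.

Finally, take three distinct scalars and consider the generator
$e_2A\oplus X_{\mu_1}\oplus X_{\mu_2}\oplus X_{\mu_3}$. The quiver of its graded
endomorphism algebra has three arrows starting at one vertex, so this algebra is
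not gentle. By Theorem~1, this generator is not formal.

\end{document}
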